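\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hilb}{Hilb}

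\begin{document}

\title{On smooth limits of hypersurfaces of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori asked whether a smooth limit of hypersurfaces of prime degree
and dimension at least three is again a hypersurface.
We prove this when the limit of the embeddings is a finite morphism,
Galois or of prime power degree, followed by an arbitrary birational map.
No assumption is made on the base locus, on contracted divisors
or on the Hilbert function. The general question remains open.
\end{abstract}

\maketitle

\section{Introduction}

This article is about smooth limits of hypersurfaces,
that is, special fibres $X$ of smooth projective families
whose generic fibre is a hypersurface of degree $d\ge2$ in $\PP^{n+1}$.
The ground field is $\CC$.

If $d=ab$ is composite, Mori~\cite{Mo} showed that a cyclic cover
of degree $b$ of a hypersurface of degree $a$ occurs as such a limit.
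He asked whether $X$ must be a hypersurface when $d$ is prime and $n\ge3$.
The bound on the dimension is needed,
by Horikawa's quintic surfaces~\cite{Ho}
and the curves of Griffin~\cite{Gr} and DeVleming/Stapleton~\cite{DeSt}.
Ottem and Schreieder~\cite{OtSc} gave a positive answer
for quintics of any dimension $n\ge3$ and for septic threefolds.

The embedding of the generic fibre specializes to a rational map
$\varphi\colon X\dashrightarrow\PP^{n+1}$, the \emph{limit map};
let $W$ be the closure of its image.
Catanese and Lee~\cite{CaLe} classified the canonically polarized limits
for which $\varphi$ is a morphism:
they arise by iterating Mori's construction,
with monic equations in place of cyclic ones.
For a morphism one has $d=\deg\varphi\cdot\deg W$,
and this is how the primality of $d$ enters.
The difficulty of Mori's question is that $\varphi$ may have base points,
which destroy this equality. We treat the following class of limit maps.

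\begin{definition}
A \emph{finite model} of $\varphi$ is a finite surjective morphism
$\nu\colon X\to W'$ such that $\varphi=\psi\circ\nu$ holds
with a birational map $\psi\colon W'\dashrightarrow W$.
\end{definition}

Nothing is required of $\psi$, so $\varphi$ may have base points
and contract divisors.
For instance, the limit map of Horikawa's surfaces has a base point,
and the quotient by an involution is a finite model of it.
Our first result shows that, from dimension three on,
a divisibility relation survives the base points.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth limit of hypersurfaces of degree $d$ and dimension $n\ge3$.
Assume that the limit map $\varphi$ has a finite model
which is Galois or of prime power degree.
If $\varphi$ is not an embedding, then $\gcd(d,\deg\varphi)>1$ holds.
In particular, if $d$ is prime, then $X$ is a hypersurface.
\end{theorem}

Outside the Fano range, a Galois limit map always has a finite model.
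Our second result says that the Cox ring of $X$ then has the same shape
as in Mori's examples.

\begin{theorem}
\label{thm:galois}
Let $X$ be a smooth limit of hypersurfaces of dimension $n\ge3$
and degree $d\ge n+2$, such that $\CC(X)/\CC(W)$ is a finite Galois extension.
Then either $X$ is a hypersurface or its Cox ring is of the form
$$
S[z]/\langle z^m-b\rangle,\qquad m\ge2,\qquad \deg b=m\deg z=d,
$$
with a graded factorial subring $S$ and $b\in S$.
In particular, $X$ is a hypersurface if $d$ is prime.
\end{theorem}

These results hold in all degrees and dimensions stated,
but they do not settle Mori's question in full.
In Section~\ref{sec:ambient} we extend the family to a degeneration $Y$ of $\PP^{n+1}$
with factorial Cox ring.
Section~\ref{sec:action} provides an additive group action on this ring
and shows that the Cox ring of $X$ is finite over the invariants.
In Section~\ref{sec:roots} we decompose it by means of approximate roots.
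The theorems are proved in Section~\ref{sec:proofs},
by evaluating a Hilbert series at a root of unity.
Section~\ref{sec:remaining} describes the cases that are left.

\tableofcontents

\section{The ambient degeneration}
\label{sec:ambient}

We first fix the notation.
Set $\Lambda:=\CC[[t]]$ and $K:=\CC((t))$.
Let $\cX\to\Spec\Lambda$ be smooth and projective with special fibre $X$
and generic fibre $X_K=V(F)\subset\PP^{n+1}_K$, where $\deg F=d\ge2$ and $n\ge3$.
Let $L$ be the line bundle on $\cX$ extending $\cO(1)$.
The image $V\subseteq H^0(X,L)$ of $H^0(\cX,L)$ has dimension $n+2$
and defines the limit map $\varphi$.
Replacing $t$ by one of its roots changes neither $X$ nor $V$.

\begin{remark}
\label{rem:basic}
We use the following standard facts.
\begin{enumerate}
\item
Hodge numbers are constant, so $H^i(X,\cO_X)=0$ for $0<i<n$.
Hence $\Pic(X)=\Pic(\cX)=\Pic(X_K)=\ZZ L$, and $L$ is ample.
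The Cox ring of $X$ is $R:=\bigoplus_k H^0(X,kL)$.
\item
We have $K_X=(d-n-2)L$. By~(i) and Kodaira vanishing,
$H^i(X,kL)=0$ holds for $0<i<n$ unless $0<k<d$.
\item
Consider a line bundle on a flat projective $\Lambda$-scheme.
If its $H^1$ vanishes on the special fibre, then all sections lift
and $h^0$ is the same on both fibres.
\end{enumerate}
\end{remark}

Degenerating the ambient space along with the hypersurface is
the approach of~\cite{Ha,DeSt} to plane curves.
We obtain a suitable degeneration from deformations of negative weight
of the cone over $\cX$, in the spirit of Pinkham~\cite{Pi}.

\begin{construction}
\label{constr:ambient}
Consider the algebras, both graded by $k\ge0$,
$$
\cB:=\bigoplus_k H^0(\cX,kdL),\qquad
P:=\bigoplus_k H^0(\PP^{n+1}_K,\cO(kd)).
$$
Then $\cB\otimes K=P/\langle F\rangle$ and, by Remark~\ref{rem:basic},
$B:=\cB/t\cB$ is the section ring of $(X,dL)$.
Choose homogeneous generators $y_i$ of $\cB$,
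a homogeneous presentation $\cB=\Lambda[T_i]/\langle G_j\rangle$
and a graded $\Lambda$-linear section $\lambda\colon\cB\to\Lambda[T_i]$.
For $k\ge1$, the Jacobian matrix of the $G_j$ defines a map of free $\Lambda$-modules
$$
J_k\colon\ \bigoplus_i\cB_{\deg y_i-k}\ \longrightarrow\
N_k:=\bigoplus_j\cB_{\deg G_j-k}.
$$
Modulo $t$, its kernel consists of the derivations of $B$ of degree $-k$.
Wahl's theorem~\cite{Wa} says that, in dimension at least two,
$H^0(T_X\otimes M^{-1})\ne0$ with $M$ ample forces $(X,M)=(\PP^n,\cO(1))$.
Applied to $M=kdL$, it shows that there are no such derivations.
So we can write $N_k=\operatorname{im}(J_k)\oplus C_k$.

Given homogeneous lifts $\eta_i\in P$ of the $y_i$,
every element of $P$ is uniquely of the form
$\sum_kF^k\lambda(b_k)(\eta)$ with $b_k\in\cB\otimes K$. In particular
$$
G_j(\eta)=\sum_{k\ge1}F^k\lambda(b_{jk})(\eta),
\qquad \beta_k:=(b_{jk})_j\in N_k\otimes K .
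$$
Replacing $\eta_i$ by $\eta_i+F^k\lambda(h_i)(\eta)$
keeps $\beta_1,\dots,\beta_{k-1}$ and adds $J_k(h)$ to $\beta_k$.
Thus we achieve $\beta_k\in C_k\otimes K$ for all $k$.
Not all $\beta_k$ vanish, because $\PP^{n+1}_K$ is not the cone over $(X_K,\cO(d))$.
Multiplying $F$ by $t^c$ multiplies $\beta_k$ by $t^{-ck}$.
So, after passing to a root of $t$ and rescaling $F$,
all $\beta_k$ lie in $C_k$ and one of them is nonzero modulo $t$.
We define
$$
\cD:=\Lambda[\eta_i,F]\subset P,\qquad \cY:=\Proj\cD,
$$
and denote by $Y$ the special fibre of $\cY$.
\end{construction}

\begin{proposition}
\label{prop:ambient}
The scheme $\cY$ is normal, flat over $\Lambda$ with generic fibre $\PP^{n+1}_K$,
and contains $\cX$ as an ample Cartier divisor.
The fibre $Y$ is a normal variety.
If $f$ denotes the canonical section of $\cO_Y(X)$, then
$\bigoplus_kH^0(Y,kX)$ is not a polynomial ring in $f$ over a graded subalgebra.
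\end{proposition}

\begin{proof}
Since $G_j(\eta)\in F\cD$, induction on the degree gives
$\cD=\bigoplus_kF^k\lambda(\cB)(\eta)$.
Hence $\cD\otimes K=P$ and $\cD/F\cD=\cB$.
The class $f$ of $F$ is a non-zerodivisor in $D:=\cD/t\cD$,
and $D/fD=B$ is a normal domain.
Therefore the graded ring $D$ is a normal domain, and so is $\cD$.
At each point of $\cX$, elements of $\cD$ of two consecutive degrees are nonzero,
and outside $\cX$ the element $F$ of degree one is nonzero.
So $\cO_\cY(1)=\cO_\cY(\cX)$ is invertible and ample.
As $D_k$ maps onto $H^0(X,kdL)$, induction gives $D_k=H^0(Y,kX)$.

Suppose that $D$ is a polynomial ring in $f$ over a graded subalgebra.
Then the $y_i$ have lifts $\eta_i'\in D$ with $G_j(\eta')=0$.
We compute modulo $t$. Let $k$ be minimal with $\beta_k\ne0$.
Then $\eta'\ne\eta$, so $\eta'-\eta=f^lh$ with $l\ge1$ and $h$ nonzero modulo $f$.
The lowest term of $G(\eta')=0$ reads
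$J_l(h)=0$ for $l<k$, reads $\beta_k+J_k(h)=0$ for $l=k$,
and reads $\beta_k=0$ for $l>k$.
All three are impossible.
\end{proof}

The smooth locus $\cY^\circ$ of $\cY$ over $\Lambda$ contains $\cX$,
so its complement is finite.
Let $Y^\circ$ be its special fibre and let $H$ be the line bundle on $\cY^\circ$
extending $\cO(1)$. Then $H|_\cX=L$ and $dH=\cO(\cX)$. We set
$$
A:=\bigoplus_{k\ge0}H^0(Y^\circ,kH),\qquad f\in A_d .
$$

\begin{proposition}
\label{prop:cox}
The following statements hold.
\begin{enumerate}
\item
We have $\Cl(Y)=\ZZ H$, and $A$ is finitely generated and factorial.
\item
The map $A/fA\to R$ is injective, and bijective in large degrees.
\item
The map $H^0(\cY^\circ,H)\to H^0(\cX,L)$ is bijective.
In particular $V\subseteq A_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i) we use the usual Lefschetz argument.
Let $M$ be a reflexive sheaf of rank one on $Y$ which is trivial on $X$.
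The lemma of Enriques--Severi--Zariski gives $H^1(Y,M(-kX))=0$ for $k\gg0$.
Since $H^1(X,-kdL)=0$, descending induction yields $H^1(Y,M(-X))=0$.
So a trivializing section of $M|_X$ lifts to $Y$.
Its divisor misses the ample divisor $X$ and thus is zero.
Hence $\Cl(Y)=\ZZ H$.
So $A$ is the Cox ring of $Y$,
and it is factorial because $\Cl(Y)$ is free; see~\cite[Sec.~1.4]{ArDeHaLa}.
It is finitely generated because $dH$ is ample.

Assertion~(ii) follows from Serre vanishing.
The map in~(iii) is a map of free modules of rank $n+2$.
It is injective modulo $t$, because $d>1$ makes $A_1\to R_1$ injective.
\end{proof}

\section{An additive group action}
\label{sec:action}

From here to the end of Section~\ref{sec:proofs} we assume that
\emph{$\varphi$ has a finite model $\nu$ and is not an embedding}.
Then $W$ is a hypersurface spanning $\PP^{n+1}$, and thus
\begin{equation}
\label{eq:degphi}
2\deg\varphi\ \le\ \deg W\cdot\deg\varphi\ \le\ L^n\ =\ d .
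\end{equation}

\begin{construction}
\label{constr:lnd}
Fix a basis $x_0,\dots,x_{n+1}$ of $H^0(\cY^\circ,H)$.
The $\partial/\partial x_i$ are vector fields on the generic fibre
of the principal $\mathbb G_m$-bundle of $H$ over $\cY^\circ$.
Suppose that none of them has a pole along the special fibre.
Then they induce commuting derivations $\partial_i$ of $A$ of degree $-1$
with $\partial_ix_j=\delta_{ij}$.
As $\dim A=n+2$, this gives $A=\CC[x_0,\dots,x_{n+1}]$,
and $\varphi$ is an embedding.

So the maximal pole order $c$ is positive.
After a general linear change of coordinates,
it is attained by $\partial/\partial x_{n+1}$,
and the point $o:=(0:\dots:0:1)$ does not lie on $W$.
Reducing $t^c\,\partial/\partial x_{n+1}$ modulo $t$,
we obtain a nonzero derivation $\partial$ of $A$ which kills $V$.
It has degree $-1$ and hence is locally nilpotent. We set
$$
S:=\ker\partial,\qquad E:=\Frac S .
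$$
\end{construction}

\begin{remark}
\label{rem:lnd}
We recall some general properties of locally nilpotent derivations;
see~\cite[Ch.~1]{Fr}.
The graded subring $S\subset A$ is factorially closed.
So $S$ is factorial and its prime elements stay prime in $A$.
Moreover $A\otimes_SE=E[w]$ is a polynomial ring in a homogeneous variable $w$
with $\partial w=1$.

In particular $S$ has transcendence degree $n+1$.
Since $\dim W=n$, so has the image of $\CC[V]\subseteq S$ in $R$.
Hence $S\to R$ is injective and $f\notin S$.
By Proposition~\ref{prop:cox} we have $\Frac R=E[w]/\langle f\rangle$. Therefore
$$
m\ :=\ \deg_wf\ =\ [\Frac R:E]
\qquad\text{divides}\qquad
[\Frac R:\Frac\CC[V]]\ =\ \deg\varphi .
$$
\end{remark}

The vector field $t^cx_0\,\partial/\partial x_{n+1}$ defines an additive group action
on the normal affine scheme $\cY\setminus V(x_0)$.
On the special fibre it is the action given by $x_0\partial$.

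\begin{lemma}
\label{lem:orbit}
Let $C\subset Y$ be the closure of a general orbit in $Y\setminus V(x_0)$.
Then $X\cdot C<d$ holds, and the point at infinity of $C$ does not lie on $X$.
\end{lemma}

\begin{proof}
Lift a general point $p\in Y^\circ$ to a $\Lambda$-point of $\cY^\circ$.
The orbit of the lift is dense in a line $\ell\subset\PP^{n+1}_K$ through $o$,
and it specializes to the orbit of $p$.
So $C$ is a component of the limit cycle of $\ell$ in $Y$.
This cycle has intersection number $d$ with $X$.

The sections of $V$ are invariant, so they map the orbit of $p$
to a single general point $a\in W$.
The projection $W\to\PP^n$ from $o$ is finite of degree $\deg W\ge2$.
Hence its fibre through $a$ contains a second point $a'$.
By generality there is $p'\in X$ with $\varphi(p')=a'$
at which $(x_0:\dots:x_n)\colon\cX\dashrightarrow\PP^n_\Lambda$ is defined and \'etale.
By Hensel's lemma, $p'$ is the limit of a point of $X_K\cap\ell$.
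So $p'$ lies on the limit cycle, but not on $C$, as $a'\ne a$.
Thus the cycle has a further component, and $X\cdot C<d$ follows.

If the point at infinity were on $X$, then $C\subset Y^\circ$ would hold,
and $X\cdot C=dH\cdot C$ would be a positive multiple of $d$.
\end{proof}

\begin{proposition}
\label{prop:finite}
The algebra $S$ is finitely generated, $R$ is finite over $S$,
and $A$ is finite over $S[f]$.
\end{proposition}

\begin{proof}
Let $T$ be the normalization of the closure of the family of general orbit closures
in the Chow variety of $Y$; see~\cite[Sec.~I.3]{Ko}.
Let $\cU\subset T\times Y$ be the support of the universal cycle.
Then $\dim T=n$ holds and $u\colon\cU\to Y$ is a birational morphism of projective varieties.

A curve contained in $X$ has intersection number at least $d$ with $X$.
By Lemma~\ref{lem:orbit}, it is not a component of any of our cycles.
Hence $I:=u^{-1}(X)$ is finite over $T$.
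Being of pure dimension $n$, it is universally open over the normal variety $T$.
So every component of $I\times_TI$ dominates $T$.

A general orbit avoids any given proper closed subset of $X$,
and its point at infinity is not on $X$.
As $\varphi=\psi\circ\nu$ is constant on its intersection with $X$,
a general fibre of $I\to T$ lies in a single fibre of $\nu$.
This is a closed condition on $I\times_TI$,
so it holds for every fibre of $I\to T$.

Suppose that $u^{-1}(p)$ contains a curve for some $p\in X$.
The corresponding cycles sweep out a closed subset of $Y$ of dimension two,
which meets $X$ only in the finite set $\nu^{-1}(\nu(p))$.
This contradicts the ampleness of $X$.
By Zariski's main theorem, $u$ is an isomorphism
over a neighbourhood $Y'\subseteq Y^\circ$ of $X$.
We obtain a morphism $\pi\colon Y'\to T$ which is constant along general orbits.

The set $Y\setminus Y'$ is finite.
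So a basis of a very ample linear system on $T$ pulls back to elements
$s_0,\dots,s_r\in A_k$, with $k>0$, having no common zero on $Y'$.
Their ratios are invariant, so $\partial s_i/s_i$ does not depend on $i$.
Since the $s_i$ are coprime, this quotient lies in $A_{-1}=0$.
Thus $s_i\in S$.
Now $s_0,\dots,s_r$ have no common zero on $X=V(f)$.
Hence $R$ is finite over $\CC[s_0,\dots,s_r]$
and $A$ is finite over $\CC[s_0,\dots,s_r,f]$.
As $S$ embeds into $R$, all assertions follow.
\end{proof}

\section{Approximate roots}
\label{sec:roots}

The goal of this section is to describe $R$ as an $S$-module.
Our tools are the approximate roots of Abhyankar and Moh~\cite{AbMo},
which play the role of MacLane's key polynomials~\cite{Ma}.
They do not depend on the choice of a valuation,
so we can use them at all primes of $S$ at once.

For a prime element $q\in S$, let $v_q$ be the $q$-adic valuation of $\Frac A=E(w)$.
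A polynomial $a\in E[w]$ lies in $A$ if and only if $v_q(a)\ge0$ holds for all $q$.
Every nonzero $a\in E[w]$ has a \emph{primitive multiple} in $E^*a$,
unique up to $\CC^*$, on which all $v_q$ vanish.
The prime element $f$ is primitive.
Let $f_0\in E^*f$ be monic, and let $A_{<j}\subset A$ be the graded $S$-submodule
of elements of $w$-degree less than $j$.

\begin{construction}
\label{constr:discs}
Fix $q$ and extend $v_q|_E$ to a valuation $v$ of an algebraic closure $\overline E$.
For $\theta\in\overline E$, set
$\Delta(\theta,r):=\{\alpha\in\overline E;\ v(\alpha-\theta)\ge r\}$.
For $r\in\QQ$, this disc defines a valuation of $\overline E(w)$ by
$$
v_{\theta,r}\Bigl(\sum_ic_i(w-\theta)^i\Bigr):=\min_i\,(v(c_i)+ir).
$$
For every root $\theta$ of $f$ there is a unique $r_\theta$ with $v_{\theta,r_\theta}(f)=0$,
and $v_{\theta,r_\theta}$ restricts to the Gauss valuation of $E(f)$.
Since $A$ is the normalization of $S[f]$ in $E(w)$ and $q$ is prime in $A$,
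the only extension of this Gauss valuation to $E(w)$ is $v_q$.
So all $v_{\theta,r_\theta}$ extend $v_q$, and hence they are conjugate.
In other words, the discs $\Delta(\theta,r_\theta)$ are permuted transitively
by the $E$-automorphisms of $\overline E$ preserving $v$.
In particular $r_0:=r_\theta$ does not depend on $\theta$.

For $r\le r_0$, let $\kappa_q(r)$ be the number of distinct discs $\Delta(\theta,r)$,
where $\theta$ runs through the roots of $f$.
By transitivity, a polynomial $g\in E[w]$ has the same number $n_g(r)$ of roots,
counted with multiplicity, in each of them. Consequently
\begin{equation}
\label{eq:count}
n_f(r)=\frac m{\kappa_q(r)},\qquad
n_g(r)\le\Bigl\lfloor\frac{\deg_wg}{\kappa_q(r)}\Bigr\rfloor .
\end{equation}
Again by transitivity, $\kappa_q(r)$ divides $\kappa_q(r')$ for $r\le r'\le r_0$.
For $g$ monic of degree $j$, summing $\min(r_0,v(\alpha-\theta))$
over its roots $\alpha$ gives
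\begin{equation}
\label{eq:value}
v_q(g)=jr_0-\int_{-\infty}^{r_0}\bigl(j-n_g(r)\bigr)\,dr .
\end{equation}
We call a monic $g$ \emph{$q$-optimal}
if the inequality in~\eqref{eq:count} is an equality for all $r\le r_0$.
\end{construction}

\begin{remark}
\label{rem:basis}
By~\eqref{eq:value}, a $q$-optimal polynomial maximizes $v_q$
among the monic polynomials of its degree.
Choose one in each degree $i<j$ and pass to the primitive multiples.
Subtracting leading terms, we see that these form a basis
of $A_{<j}\otimes_SS_{(q)}$ over the local ring $S_{(q)}$.
\end{remark}

\begin{definition}
For a divisor $j$ of $m$, the \emph{approximate root} $g_j\in E[w]$
is the polynomial part of the Laurent series
$f_0^{j/m}=w^j+\dots\in E((w^{-1}))$.
\end{definition}

The grading torus acts on $E[w]$, with $w$ and $f_0$ as eigenvectors.
So $g_j$ and its primitive multiple are homogeneous.

\begin{lemma}
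\label{lem:approx}
If $\kappa_q(r)$ divides $j$ and $j$ divides $m$,
then $n_{g_j}(r)=j/\kappa_q(r)$ holds.
\end{lemma}

\begin{proof}
Write $\kappa:=\kappa_q(r)$ and $e:=m/j$.
Choose roots $\theta_1,\dots,\theta_\kappa$ of $f$, one in each disc,
and set $h:=\prod_l(w-\theta_l)^{j/\kappa}$.
Take a rational number $r'<r$ so close to $r$ that the discs $\Delta(\theta_l,r')$
are distinct and contain no further roots of $g_j$.
Set $v_l:=v_{\theta_l,r'}$ and $\omega:=\min_lv_l$.

Let $\rho\in\overline E(w)$ have all its finite poles among the $\theta_l$.
We claim that its polynomial part $\rho_+$ satisfies $\omega(\rho_+)\ge\omega(\rho)$.
The only pole in $\Delta(\theta_l,r')$ is $\theta_l$,
so $v_l(\rho)$ is the minimum of $v_l$ over the terms of the Laurent series at $\theta_l$.
Thus the principal part $\rho_l$ at $\theta_l$ satisfies $v_l(\rho_l)\ge v_l(\rho)$.
Moreover $v_i(w-\theta_l)\le r'$ gives $v_i(\rho_l)\ge v_l(\rho_l)$ for all $i$.
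The claim follows from $\rho_+=\rho-\sum_l\rho_l$.

For a root $\theta\in\Delta(\theta_l,r)$ of $f$, we have
$\omega\bigl((w-\theta)/(w-\theta_l)-1\bigr)\ge r-r'>0$.
Hence $\xi:=f_0/h^e-1$ satisfies $\omega(\xi)>0$.
In particular $v_l(h)=v_l(f_0)/e$, which is independent of $l$ by transitivity.
As $\xi$ vanishes at infinity, the binomial series gives
$$
g_j-h=\sum_{i=1}^{j}\binom{1/e}{i}\,(h\xi^i)_+ .
$$
By the claim, $v_l(g_j-h)>v_l(h)$ holds for all $l$.
So $g_j$ and $h$ have the same number of roots in $\Delta(\theta_l,r')$.
\end{proof}

\begin{proposition}
\label{prop:cut}
For every $q$ there are $q$-optimal polynomials of all degrees.
Moreover $A=\bigoplus_{c\ge0}A_{<m}f^c$ holds,
the map $A_{<m}\to R$ is bijective, and $m\ge2$.
\end{proposition}

\begin{proof}
The values of $\kappa_q$, together with $m$, form a chain of divisors
$1=k_0\mid\dots\mid k_s=m$.
Write $i=\sum_lc_lk_l$ with $c_s\ge0$ and $0\le c_l<k_{l+1}/k_l$ for $l<s$.
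By Lemma~\ref{lem:approx}, the product $\prod_lg_{k_l}^{c_l}$ is $q$-optimal of degree $i$.
Since $g_m=f_0$, Remark~\ref{rem:basis} shows that the coefficients
of the $f$-adic expansion of an element of $A$ have $v_q\ge0$ for all $q$.
This is the decomposition of $A$.

So $A_{<m}\cong A/fA$. By Proposition~\ref{prop:cox}, this module agrees with $R$
at all primes of height one of $S$.
It is the intersection of its localizations at these primes, hence equals $R$.
Finally, $m=1$ would give $A=S[f]$, contradicting Proposition~\ref{prop:ambient}.
\end{proof}

\begin{definition}
A divisor $j<m$ of $m$ is \emph{admissible}
if every value of every $\kappa_q$ either divides $j$ or equals $m$.
\end{definition}

\begin{lemma}
\label{lem:admissible}
The following statements hold.
\begin{enumerate}
\item
If $\deg\varphi$ is a power of a prime $\ell$, then $m/\ell$ is admissible.
\item
If $\nu$ is Galois, then $1$ is admissible,
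and the primitive multiple $z$ of $g_1$ satisfies $z^m\in S$ in the ring $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~(i) is clear, as the values of $\kappa_q$ divide $m$, and $m$ divides $\deg\varphi$.

In~(ii), the field $\Frac R=\CC(X)(x_0)$ is Galois over $\CC(W)(x_0)$, and hence over $E$.
The Galois group $\Gamma$ over $E$ preserves the grading
and the integral closure $R$ of $S$.
By Lemma~\ref{lem:approx}, the polynomial $g_1$ is $q$-optimal for all $q$,
so $A_{<2}=S\oplus Sz$.
If $a\in A$ is homogeneous of $w$-degree $i\ge2$,
then $\partial^{i-1}a$ has $w$-degree one, and thus $\deg a>\deg z$.
Consequently, every $\gamma\in\Gamma$ acts by $\gamma(z)=\chi(\gamma)z+s$
with $\chi(\gamma)\in\CC^*$ and $s\in S$.
The trace of $z$ over $E$ vanishes by the definition of $g_1$, so $s=0$.
Since $z$ generates $\Frac R$ over $E$, the character $\chi$ is injective.
We conclude $z^m\in S$.
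Up to an affine substitution over $E$,
the roots of $f$ are the $m$-th roots of this element.
All their differences have the same valuation,
so $\kappa_q$ takes no values other than $1$ and $m$.
\end{proof}

\begin{proposition}
\label{prop:decomp}
Let $j$ be admissible. Set $e:=m/j$ and $M:=A_{<j}$,
and let $y\in A_\delta$ be the primitive multiple of $g_j$.
Then $e\delta\ge d$ holds and, as graded $S$-modules,
$$
R\ =\ M\oplus My\oplus\dots\oplus My^{e-1}.
$$
\end{proposition}

\begin{proof}
Fix $q$. Let $h$ be $q$-optimal of degree $i<j$ and let $0\le c<e$.
Then $hg_j^c$ is $q$-optimal.
Indeed, if $\kappa_q(r)$ divides $j$, we apply Lemma~\ref{lem:approx},
and if $\kappa_q(r)=m$, the bound in~\eqref{eq:count} is zero.
By Remark~\ref{rem:basis}, the coefficients of the $y$-adic expansion
of an element of $A_{<m}$ have $v_q\ge0$ for all $q$.
Together with Proposition~\ref{prop:cut}, this gives the decomposition.

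From~\eqref{eq:count} and~\eqref{eq:value} we get $e\,v_q(g_j)\le v_q(f_0)$ for all $q$.
So the leading coefficient of $y^e$, divided by that of $f$, lies in $S$.
This quotient is homogeneous of degree $e\delta-d$, whence $e\delta\ge d$.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

We keep the notation of Proposition~\ref{prop:decomp} and set
$$
Q(\tau):=1+\tau^\delta+\dots+\tau^{(e-1)\delta}.
$$
The Hilbert series of $R$ is $Q\cdot\Hilb_M$.
It need not agree with that of the generic fibre.
We show that $Q$ also divides the difference.

\begin{lemma}
\label{lem:jump}
There is a polynomial $\Theta\in\ZZ[\tau]$ such that
$$
\frac{1-\tau^d}{(1-\tau)^{n+2}}\ =\ Q(\tau)\bigl(\Hilb_M(\tau)-\Theta(\tau)\bigr).
$$
\end{lemma}

\begin{proof}
Let $i\in\{1,2\}$; note that $i<n$.
Consider the local cohomology module $N^i:=H^{i+1}_{S_+}(M)$.
Since $R$ is finite over $S$, Proposition~\ref{prop:decomp} gives
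$$
H^i(X,kL)\ =\ H^{i+1}_{S_+}(R)_k\ =\ \bigoplus_{c=0}^{e-1}y^cN^i_{k-c\delta}.
$$
The left hand side vanishes unless $0<k<d$.
Looking at $c=0$ and $c=e-1$, and using $e\delta\ge d$,
we find $N^i_k=0$ unless $0<k<\delta$.
This has two consequences.
First, $H^1(X,\delta L)=0$, so $y$ lifts to a section $\tilde y$ over $\cX$.
Second, for $0\le k<\delta$ and $1\le c<e$, the maps
\begin{equation}
\label{eq:iso}
y^c\colon\ H^i(X,kL)\ \longrightarrow\ H^i(X,(k+c\delta)L),\qquad i=1,2,
\end{equation}
are bijective.

The divisor $\cZ:=V(\tilde y^c)\subset\cX$ is flat over $\Lambda$.
Let $Z$ be its special fibre. By~\eqref{eq:iso}, we have
$H^1(Z,(k+c\delta)L)=0$ and
$$
h^0(Z,(k+c\delta)L)\ =\ h^0(X,(k+c\delta)L)-h^0(X,kL).
$$
The same formula holds on the generic fibre, because $H^1(X_K,kL)=0$.
By Remark~\ref{rem:basic}~(iii), the two left hand sides agree.
Hence the jump
$$
\varepsilon(k):=h^0(X,kL)-h^0(X_K,kL)
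$$
satisfies $\varepsilon(k+c\delta)=\varepsilon(k)$ for $k$ and $c$ as above.
It vanishes for $k\ge e\delta\ge d$.
So the assertion holds with $\Theta:=\sum_{k=0}^{\delta-1}\varepsilon(k)\tau^k$.
\end{proof}

\begin{lemma}
\label{lem:poles}
The function $\Hilb_M$ has no pole at a root of unity $\zeta$ of order $r>m$.
\end{lemma}

\begin{proof}
Suppose that the homogeneous elements of $S$ of degree not divisible by $r$
have a common zero $p\in\Spec S$ other than the vertex.
Then $\zeta$ fixes $p$ and acts on the fibre of $\Spec R\to\Spec S$ over $p$.
This fibre is nonempty, and it has at most $m$ points because $S$ is normal.
But $L$ is a line bundle, so $\CC^*$ acts freely on $\Spec R$ outside the vertex.
This forces $r\le m$, a contradiction.

So $M$ is finite over a subalgebra of $S$ generated by finitely many homogeneous elements
whose degrees $d_i$ are not divisible by $r$.
Then $\prod_i(1-\tau^{d_i})$ is a denominator of $\Hilb_M$ which is nonzero at $\zeta$.
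\end{proof}

\begin{proposition}
\label{prop:degree}
If $j$ is admissible, then $e\delta=d$ holds.
In particular $e=m/j\ge2$ divides both $d$ and $\deg\varphi$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a root of unity of order $e\delta$. Since $e\ge2$, we have $Q(\zeta)=0$.
Proposition~\ref{prop:decomp} and~\eqref{eq:degphi} give $e\delta\ge d>m$,
so $\Hilb_M$ is regular at $\zeta$ by Lemma~\ref{lem:poles}.
Now Lemma~\ref{lem:jump} yields $\zeta^d=1$.
Thus $e\delta$ divides $d$, and equality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varphi$ is not an embedding, then Lemma~\ref{lem:admissible} provides an admissible $j$,
and Proposition~\ref{prop:degree} gives $\gcd(d,\deg\varphi)>1$.
For $d$ prime, this contradicts~\eqref{eq:degphi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
The Galois group $G$ of $\CC(X)/\CC(W)$ acts birationally on $X$.
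As $K_X$ is nef, it acts by isomorphisms in codimension one.
These preserve the ample generator $L$ of $\Pic(X)$ and hence are biregular.
So $X\to X/G$ is a Galois finite model of $\varphi$.

Assume that $\varphi$ is not an embedding.
By Lemma~\ref{lem:admissible}~(ii), we can take $j=1$, and $b:=z^m$ lies in $S$.
Then $M=S$ and $e=m$.
Proposition~\ref{prop:decomp} gives $R=S[z]/\langle z^m-b\rangle$,
and Proposition~\ref{prop:degree} gives $m\deg z=d$.
\end{proof}

\section{The remaining cases}
\label{sec:remaining}

We close by locating the two points at which the argument
stops short of Mori's question.

\begin{remark}
Section~\ref{sec:ambient} and the construction of $\partial$
apply to every smooth limit of dimension $n\ge3$ whose limit map is not an embedding.
The finite model enters through $\dim W=n$ and through Proposition~\ref{prop:finite}.
Without it, we cannot exclude that all invariants of positive degree
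vanish at some point of $X$.
\end{remark}

\begin{remark}
If a finite model exists, the only further requirement is an admissible divisor of $m$.
There is none precisely when the values of the $\kappa_q$ other than $m$
have least common multiple $m$.
This needs at least two different primes $q$ of $S$
and at least two different prime factors of $m$.
The first case we cannot treat is $m=6$,
with one $\kappa_q$ taking the value $2$ and another one the value $3$.
\end{remark}

\end{document}
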